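\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\mathrm{tiny}}
\newcommand{\Vs}{V_{\mathrm{SBM}}}
\newcommand{\Ve}{V_{\mathrm{ext}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Lower tails of cliques and odd cycles]{The lower tail of large cliques and long odd cycles in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition a sparse random graph $G(n,p)$ to contain at most $\eta$ times the expected number of copies of a fixed graph $H$. Huang and Li solved the associated variational problem for the triangle. They suggested that, for general $H$, the conditioned graph is close either to an Erd\H os--R\'enyi graph or to a balanced block model with $\chi(H)-1$ blocks. We solve the problem for every $\eta\in(0,1)$ when $H$ is a sufficiently large clique or a sufficiently long odd cycle. For these cycles the suggestion is correct. For cliques it is false. There are two thresholds, and between them the conditioned graph has $\chi(H)-1$ equal blocks and one additional small block. We also show that the suggestion fails for every $K_k$ with $k\ge25$. The proofs use no computer assistance.
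\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lower-tail large deviations for subgraph counts}

Let $X_H$ count the copies of a fixed graph $H$ in $G(n,p)$, and let $\eta\in(0,1)$. We study the event $\mathcal L=\{X_H\le\eta\E[X_H]\}$ through its rate $\mathrm{LT}_{n,p}(\eta)=-\log\P[\mathcal L]$ and through the shape of a typical graph in it. Throughout,
\begin{equation}\label{range}
n^{-1/m_2(H)}\ll p\ll1,
\end{equation}
where $m_2$ is the maximum $2$-density. Thus $m_2(K_k)=\frac{k+1}2$ and $m_2(C_\ell)=\frac{\ell-1}{\ell-2}$.

In this range the rate and the shape are both determined by a minimization over graphons \cite{KS,Chin}, whose study was begun by Zhao \cite{Zhao}. For nonbipartite $H$, Chin \cite{Chin} showed that one threshold separates constant minimizers from nonconstant ones. Huang and Li \cite{HL} found the threshold and all minimizers for the triangle. We know of no other connected nonbipartite graph for which this has been done.

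Huang and Li \cite[Section 8]{HL} asked about other graphs, and about the threshold for odd cycles in particular. They proposed, as a natural guess, that the nonconstant minimizers are balanced stochastic block models (SBMs) with $\chi(H)-1$ blocks. We solve the problem for two infinite families. The guess holds for one and fails for the other.

\subsection{Main results}

From now on $H$ is a clique $K_k$ or an odd cycle $C_\ell$. Let $m$ be its number of edges, $q=\chi(H)-1$ and $r=\eta^{1/m}$. In both cases $H$ is $q$-regular. A \emph{graphon} is a symmetric measurable $U:[0,1]^2\to[0,1]$. With $h(u)=u\log u-u+1$, put
\[
F(U)=\iint h(U),\qquad t(U)=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}U(x_i,x_j).
\]

The graphon $B_{a,b}$ has $q$ blocks of equal measure, with value $a$ inside a block and $b$ between blocks. The \emph{extended block graphon} $B_{a,b}^{v,w,\eps}$ consists of a copy of $B_{a,b}$ on a set of measure $1-\eps$ and an \emph{exceptional block} of measure $\eps$. It equals $w$ inside the exceptional block, and $v$ between this block and the others. Let $\Vs(r)$ and $\Ve(r)$ be the minima of $F$ subject to $t\le r^m$ over these two families, which have two and five parameters.

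We say that the conditioned graph is \emph{close to $U$} if, given $\mathcal L$, the cut distance between $U$ and the step function of the adjacency matrix divided by $p$ tends to $0$ in probability.

\begin{theorem}\label{thm:pclique}
There is $k_0$ such that for every $k\ge k_0$ there are $0<\eta_{**}<\eta_*<1$ with the following property. If $H=K_k$ and \eqref{range} holds, then
\[
\mathrm{LT}_{n,p}(\eta)=(1+o(1))\frac{n^2p}2\times
\begin{cases}
h(r)&\text{if }\eta\ge\eta_*,\\
\Ve(r)&\text{if }\eta_{**}<\eta<\eta_*,\\
\Vs(r)&\text{if }\eta\le\eta_{**}.
\end{cases}
\]
For $\eta\ne\eta_*$ the conditioned graph is close to a single graphon. In the three cases this is the constant $r$, an extended block graphon with $\eps>0$, and a graphon $B_{a,b}$ with $a<b$. In the middle case $\Ve(r)<\min\{h(r),\Vs(r)\}$. As $k\to\infty$,
\[
\log(1/\eta_*)\sim k^{3/2}/\sqrt2,\qquad\log\log(1/\eta_{**})\sim\sqrt{2k}.
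\]
\end{theorem}

\begin{theorem}\label{thm:pcycle}
There is $\ell_0$ such that the following holds for every odd $\ell\ge\ell_0$. Let $H=C_\ell$ and $r_*=\sup\{r:\Vs(r)<h(r)\}$, and assume \eqref{range}. Then
\[
\mathrm{LT}_{n,p}(\eta)=(1+o(1))\frac{n^2p}2\times
\begin{cases}h(r)&\text{if }r\ge r_*,\\ \Vs(r)&\text{if }r<r_*.\end{cases}
\]
The conditioned graph is close to the constant $r$ if $r>r_*$, and to a single graphon $B_{a,b}$ with $a<b$ if $r<r_*$. As $\ell\to\infty$, $r_*$ tends to the root $0.1866\ldots$ of $h(r)=\frac12$.
\end{theorem}

We do not compute $k_0$ or $\ell_0$, and the proofs would give very large values. In particular, we do not settle $K_4$ or $C_5$, and we do not reprove the triangle case. The failure of the guess, however, holds in an explicit range (Proposition~\ref{prop:explicit}).

\subsection{The variational problem}

For a \emph{target} $r\in(0,1)$ let
\[
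V(r)=\min\{F(U):t(U)\le r^m\},
\]
and call a graphon attaining this minimum a \emph{minimizer at $r$}. We use the following results of Chin. The last one builds on work of Kozma and Samotij \cite{KS}.

\begin{theorem}[{\cite[Lemmas 2.1 and 2.2, Theorem 1.2, Corollary 2.6, Theorem 1.4]{Chin}}]\label{thm:chin}
Let $H$ be nonbipartite.
\begin{enumerate}[label=(\alph*)]
\item Minimizers exist and satisfy $t(U)=r^m$, and $V$ is continuous.
\item There is $r_*\in(0,1)$ such that the constant $r$ is the only minimizer for $r>r_*$, no minimizer is constant for $r<r_*$, and both constant and nonconstant minimizers exist at $r_*$.
\item Under \eqref{range}, $\mathrm{LT}_{n,p}(\eta)=(1+o(1))\frac{n^2p}2V(r)$. Given $\mathcal L$, the cut distance from the adjacency step function divided by $p$ to the set of minimizers at $r$ tends to $0$ in probability.
\end{enumerate}
\end{theorem}

By part (c), Theorems~\ref{thm:pclique} and~\ref{thm:pcycle} follow from Theorems~\ref{thm:clique} and~\ref{thm:cycle} below.

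\subsection{Solution of the variational problem}

Uniqueness is always meant up to null sets and measure preserving relabeling. For $H=K_k$ define $s_c\in(0,1)$, $\beta_c$ and $\Theta$ by
\begin{equation}\label{betac}
q\,h(e^{-s_c})+s_ce^{-s_c}=1,\qquad\beta_c=s_ce^{(q-1)s_c},\qquad\Theta=q!/q^q .
\end{equation}
Then $s_c\sim\sqrt{2/k}$, $\log\beta_c\sim\sqrt{2k}$ and $\Theta\ge e^{-q}$.

\begin{theorem}\label{thm:clique}
Let $H=K_k$ with $k\ge k_0$. At every $r\le r_*$ there is exactly one nonconstant minimizer $U_r$. There is $r_{**}\in(0,r_*)$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $r_{**}<r\le r_*$, then $U_r=B_{a,b}^{v,w,\eps}$ with $\eps>0$, and $U_r$ is not a balanced SBM.
\item If $r\le r_{**}$, then $U_r=B_{a,b}$ with $a<b$.
\end{enumerate}
As $k\to\infty$, we have $h(r_*)\sim1/q$ and $r_{**}^m\sim\frac k2\Theta e^{-\beta_c}$. In (a), uniformly in $r$, we have $a\sim e^{-\beta_c}$, $\log(1/v)\sim s_c$ and $b,w\to1$.
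\end{theorem}

\begin{theorem}\label{thm:cycle}
Let $H=C_\ell$ with $\ell\ge\ell_0$ odd. At every $r\le r_*$ there is exactly one nonconstant minimizer, and it has the form $B_{a,b}$ with $a<b$. Hence $r_*=\sup\{r:\Vs(r)<h(r)\}$. Moreover $h(r_*)\to\frac12$ as $\ell\to\infty$.
\end{theorem}

\begin{proposition}\label{prop:explicit}
Let $H=K_k$ with $k\ge25$, and let $h(r)=1/q$. Then $\Ve(r)<\Vs(r)$. Thus no minimizer at $r$ is constant or a balanced SBM with $k-1$ blocks.
\end{proposition}

Here is the reason for the middle phase. The Tur\'an graphon $B_{0,1}$ has cost $1/q$ and no copies of $K_k$. A small allowance of cliques can be spent in two ways. Raising the inside value to $a$ saves about $\log(1/a)$ units of cost per clique. Adding a few vertices joined to every block with density $v$ saves $(1-qh(v))v^{-q}$ of the same units, and the maximum of this over $v$ is $\beta_c$. Near $r_*$ the first option would give $\log(1/a)\asymp k^{3/2}$, far less than $\beta_c$. It becomes competitive only when $\log(1/\eta)$ is about $\beta_c$.

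The middle phase disappears when the constraint is replaced by a penalty.

\begin{corollary}\label{cor:pen}
Let $H=K_k$ with $k\ge k_0$. There is $\gamma_c>0$ such that every minimizer of $F+\gamma t$ is constant if $0<\gamma<\gamma_c$, and is a graphon $B_{a,b}$ with $a<b$ if $\gamma>\gamma_c$.
\end{corollary}

\subsection{Related work}

\noindent\textbf{The constrained problem.} The reduction to graphons goes back to Chatterjee and Varadhan \cite{CV} for fixed $p$. Zhao \cite{Zhao} showed that the constant graphon is optimal for $r$ near $1$ and not optimal for $r$ near $0$. As Chin \cite{Chin} observed, the work of Kwan and Pham \cite{KP} gives two valued block minimizers for sufficiently small $r$ when $H$ is strictly $2$-balanced and edge critical. This covers both of our families, so what is new about the SBM phase is its exact extent.

\medskip\noindent\textbf{The critical window.} For $p=cn^{-2/(k+1)}$, the probability that $G(n,p)$ is $K_k$-free is governed by the minimum of $F+\gamma t$ with $\gamma=2c^{m-1}/k!$. This is due to Kwan and Pham \cite{KP} and to Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS}. The latter authors conjectured a block structure for the minimizers, and Kwan and Pham settled $k=3$ with computer assistance. Corollary~\ref{cor:pen} is the analogue of their theorem for all large $k$.

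\medskip\noindent\textbf{Clique densities.} Equal parts together with one smaller part also appear in the graphs that minimize the number of cliques at a given edge density \cite{Raz,Rei}. Our exceptional block differs in being joined to the other blocks with density less than $1$.

\subsection{Overview of the proof}

We start from two first order conditions, which we take from \cite{Zhao,HL}. The idea of proving that two rows coincide by subtracting their Euler--Lagrange equations is also from \cite{HL}; see \cite{KP} for a related argument.

\begin{itemize}
\item \textbf{A dichotomy (Section~\ref{sec:dich}).} We grow a random clique greedily, starting from a vertex with nearly the largest non-neighborhood. This shows that a minimizer is exactly constant unless its values are concentrated near $0$ and $1$. In that case the Caro--Wei proof of Tur\'an's theorem \cite{AS} places it near $B_{0,1}$.
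\item \textbf{Rows (Section~\ref{sec:rows}).} Every row of such a minimizer is close to one of $q+1$ explicit functions.
\item \textbf{Uniqueness (Section~\ref{sec:unique}).} One comparison between two minimizers gives the block structure, the symmetry, the uniqueness and the second threshold.
\item \textbf{Explicit cliques and odd cycles (Sections~\ref{sec:explicit} and~\ref{sec:cycles}).} Proposition~\ref{prop:explicit} is a direct computation. For cycles, a nonconstant minimizer has only two large eigenvalues, and the sign of one eigenfunction gives the blocks.
\end{itemize}

\section{Preliminaries}

For $s\ge0$ let
\[
\phi(s)=h(e^{-s})=1-(1+s)e^{-s},\qquad\psi(s)=\phi'(s)=se^{-s},\qquad\kappa=\phi+\psi/q .
\]
We use the following elementary facts.
\begin{itemize}
\item The ratio $\phi(s)/s^2=\int_0^1\theta e^{-\theta s}d\theta$ decreases from $\frac12$, and $\phi(1)>0.26$. Also $\psi^2\le2\phi$, $\psi(s)\le1-e^{-s}$ and $(1-u)^2\le2h(u)$ on $[0,1]$.
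\item Since $d\psi/d\phi=1/s-1$, the function $\psi$ is a strictly concave function of $\phi$, increasing while $s\le1$.
\item Both $\phi$ and $\kappa$ are increasing, and are convex and then concave. So if a tangent line at a point of convexity lies below the graph at $T$, then it lies below the graph on $[0,T]$.
\end{itemize}

Write $u_x=U(x,\cdot)$ for a \emph{row} and $A=-\log U$. Let $C_U(x,y)$ be the density of $H$ minus an edge, with the ends of that edge placed at $x$ and $y$. For $v:[0,1]\to[0,1]$, let $t(U;v)$ be the density of $H$ in which one vertex is a new point with row $v$. Then $t(U;u_x)=\int u_x(y)C_U(x,y)\,dy$, and its mean over $x$ is $t(U)$. Put
\[
\lambda(x)=\int\psi(A(x,y))\,dy,\qquad\lambda=\int\lambda(x)\,dx,\qquad\bar\kappa=F(U)+\lambda/q .
\]

\begin{lemma}\label{lem:first}
Let $U$ be a minimizer at $r$. Then $F(U)\le\min\{h(r),1/q\}$. After changing $U$ on a null set, there is $\mu>0$ such that, for all $x,y$ and all measurable $v:[0,1]\to[0,1]$,
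\begin{gather}
A(x,y)=\mu C_U(x,y),\qquad\lambda(x)=\mu\,t(U;u_x),\label{EL}\\
\int h(v)+\frac\mu q\,t(U;v)\ge\bar\kappa,\label{insert}\\
\int\kappa(A(x,y))\,dy=\bar\kappa.\label{row}
\end{gather}
\end{lemma}

\begin{proof}
The first claim holds because the constant $r$ and $B_{0,1}$ are feasible. By \cite[Lemmas 5.1 and 5.2]{Zhao}, $U$ is bounded away from $0$ and $A=\mu C_U$ a.e.\ for some $\mu\ge0$. Since $U\not\equiv1$, we have $\mu>0$. Hence \eqref{EL} holds a.e., and $\lambda=\mu t(U)$.

For \eqref{insert} we follow \cite[Section 5]{HL}. Shrink $U$ to measure $1-\epsilon$ and add new vertices of measure $\epsilon$ with row $v$. To first order, $F$ grows by $2\epsilon(\int h(v)-F(U))$ and $t$ grows by $\frac{2m}q\epsilon(t(U;v)-t(U))$. Now multiply by the scalar $\theta$ that restores $t$. To first order this adds $-\lambda(\theta-1)=\frac2q\epsilon(\mu t(U;v)-\lambda)$ to $F$. Truncating at $1$ increases neither $F$ nor $t$. So the total first order change of $F$ is nonnegative, which is \eqref{insert}.

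For $v=u_x$, the left side of \eqref{insert} is that of \eqref{row}, and its mean over $x$ is $\bar\kappa$. So \eqref{row} holds for a.e.\ $x$.

Finally, let $X_0$ be the set of full measure on which \eqref{row} holds and $A(x,\cdot)=\mu C_U(x,\cdot)$ a.e. Redefine $U=e^{-\mu C_U}$ on $X_0^2$, and make every other point a copy of one fixed point of $X_0$. The identities now hold everywhere.
\end{proof}

All minimizers below are taken in this form.

\section{Minimizers for cliques are constant or nearly Tur\'an}\label{sec:dich}

In Sections~\ref{sec:dich} to~\ref{sec:unique}, $H=K_k$ with $k$ large, and $U$ is a minimizer at a target with $h(r)\ge0.9/q$. All estimates are uniform in $r$ and $U$. A quantity is \emph{negligible} if it is $O(q^{-N})$ for every fixed $N$.

Define $L$ by $\phi(L)=\min\{h(r),1/q\}$. Then
\begin{equation}\label{L}
q^{-1/2}\le L\le2q^{-1/2},\qquad F(U)\le\phi(L),\qquad t(U)\le e^{-mL}\le e^{-q^{3/2}/2}.
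\end{equation}
Let $\lambda_0=\psi(L)\le L$. Jensen's inequality for $\psi$ as a function of $\phi$ gives $\lambda\le\lambda_0$, with equality only if $U$ is constant. With $\delta=1-\lambda/\lambda_0$ we get
\begin{equation}\label{kbar}
\bar\kappa\le\kappa(L)-\delta\lambda_0/q\le(1+L)/q,\qquad\lambda(x)\le\lambda_0\ \text{ for all }x.
\end{equation}
Indeed, if $\lambda(x)>\lambda_0$, then Jensen's inequality gives $\int h(u_x)>\phi(L)$, and \eqref{row} gives $\bar\kappa>\kappa(L)$.

Let $T=\log^2q$, so that $1-\phi(T)$, $1-\kappa(T)$ and $\psi(T)$ are negligible. Call a pair \emph{void} if $A(x,y)>T$. Let $Z$ be the set of void pairs, and let $z(x)=|\{y:(x,y)\in Z\}|$. By \eqref{row},
\begin{equation}\label{zx}
z(x)\le\bar\kappa/\kappa(T)\le(1+2L)/q .
\end{equation}

\subsection{The constant case}

\begin{proposition}\label{prop:const}
If $\lambda\ge q^{-0.51}$, then $U$ is constant.
\end{proposition}

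\begin{proof}
\step{Step 1: vertices with fewer void pairs.} Let $G=\{x:\lambda(x)\ge\lambda/2\}$. Since $\lambda(x)\le\lambda_0\le2q^{-1/2}$ has mean $\lambda$,
\[
|G|\ge q^{-0.01}/4,\qquad|G^c|\le2\delta,\qquad1-\delta\ge q^{-0.01}/2 .
\]
For $x\in G$, the integral of $\psi(A(x,\cdot))$ over the nonvoid pairs is at least $\lambda/3$. As $\kappa\ge\psi^2/2$, the corresponding integral of $\kappa$ is at least $\lambda^2/18$. So \eqref{row} gives
\begin{equation}\label{zG}
z(x)\le(1+2L)/q-\lambda^2/18\qquad(x\in G).
\end{equation}

\step{Step 2: a greedy clique.} Let $z^*=\sup_xz(x)$ and $n_0=\lceil q^{0.7}\rceil$. Fix $x_1$ with $z(x_1)\ge z^*/2$. Given $x_1,\dots,x_j$ with $j\le q$, let $Y_j$ be the set of points forming no void pair with any of them, intersected with $G$ if $j\le n_0$. Choose $x_{j+1}$ uniformly from $Y_j$.

Let $\sigma_j=\sum_{i\le j}z(x_i)$. Let $\epsilon_j=|G^c|$ for $j\le n_0$, and $\epsilon_j=0$ otherwise. Then $|Y_j|\ge\theta_j:=1-\sigma_j-\epsilon_j$. By \eqref{zx} and \eqref{zG},
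\[
\theta_j\ge q^{-0.01}/8\quad(j\le n_0),\qquad\theta_j\ge n_0\lambda^2/18-2L\ge q^{-0.32}/20\quad(j>n_0).
\]
So the process is well defined. Jensen's inequality with respect to its law gives
\[
-\log t(U;u_{x_1})\le\E\sum_{j=1}^qc_j,\qquad c_j=-\log|Y_j|+\frac1{|Y_j|}\int_{Y_j}\sum_{i\le j}A(x_i,y)\,dy .
\]

\step{Step 3: the cost of one choice.} Let $\omega=\kappa'(L)=(1+o(1))\lambda_0$. Since $\kappa(L)+\omega T<\kappa(T)$, the tangent at $L$ gives $s\le L+(\kappa(s)-\kappa(L))/\omega$ on $[0,T]$. By \eqref{row},
\[
\int_{Y_j}\sum_{i\le j}\kappa(A(x_i,y))\,dy\le j\bar\kappa-\kappa(T)\sigma_j.
\]
Also $-\log|Y_j|\le(1-\theta_j)/\theta_j$. With $\gamma_j=\kappa(T)-\omega-j\bar\kappa$, these bounds combine to
\begin{equation}\label{cj}
c_j\le jL-\frac{j(\kappa(L)-\bar\kappa)}\omega+\frac{\epsilon_j(\omega+j\bar\kappa)}{\omega\theta_j}-\frac{\gamma_j\sigma_j}{\omega\theta_j}.
\end{equation}

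\step{Step 4: summation.} The first terms in \eqref{cj} sum to $mL$. By \eqref{kbar}, the second terms sum to at most $-k\delta/3$. The third terms sum to $O(\delta q^{0.7+0.2+0.01})$.

We claim that $\sum_j\gamma_j\sigma_j/\theta_j\ge0$ for every outcome. We have $\gamma_j\ge1-j/q-4L$. So at most $4qL+1$ of the $\gamma_j$ are negative, and each is at least $-4L$. Put $j_0=q-\lfloor q^{0.67}\rfloor$. Since $\sigma_q\le\sigma_{j_0}+q^{0.67}z^*$, the negative terms have total size
\[
O(q^{0.32}\sigma_q)=O(q^{0.32}\sigma_{j_0}+q^{0.99}z^*).
\]
The terms with $j\le q/2$ contribute at least $qz^*/11$, because $\sigma_j\ge z^*/2$. The terms with $j_0\le j\le q-q^{0.67}/2$ contribute at least $q^{0.34}\sigma_{j_0}/9$. This proves the claim.

Hence $t(U;u_{x_1})\ge\exp(-mL+k\delta/4)$. On the other hand, by \eqref{EL}, \eqref{L} and \eqref{kbar},
\[
t(U;u_{x_1})=\frac{\lambda(x_1)}\lambda\,t(U)\le\frac{e^{-mL}}{1-\delta}\le\exp(-mL+2q^{0.01}\delta).
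\]
Therefore $\delta=0$, and $U$ is constant.
\end{proof}

\subsection{The Tur\'an case}

\begin{proposition}\label{prop:turan}
If $\lambda<q^{-0.51}$, then $\lambda$ and $F(U)-1/q$ are negligible. Moreover, there is a partition $P_1,\dots,P_q$ into sets of measure $1/q$ such that $\|U-\1_{(\bigcup P_i^2)^c}\|_1$ is negligible.
\end{proposition}

\begin{proof}
\step{Step 1: a sample has no nonvoid clique.} Let $n=\lceil qT\rceil$, and let $x_1,\dots,x_{n+2}$ be independent uniform points. Let $\mathcal K$ be the event that some $k$ of them span no void pair. We show that $\P[\mathcal K]$ is negligible.

Splitting at $A=1$ gives $\iint_{Z^c}A\le e\lambda+TF(U)/\phi(1)\le3q^{-0.51}$. Let $\Sigma$ be the sum of $A$ over the nonvoid pairs of the sample, and split all pairs into at most $n+2$ matchings. The part $\Sigma'$ of $\Sigma$ in one matching is a sum of independent terms in $[0,T]$, and $\E\Sigma'\le q^{0.495}$. Since $\E e^{\Sigma'/T}\le e^{2\E\Sigma'/T}$, the probability that $\Sigma'>q^{0.498}$ is negligible. Hence so is $\P[\Sigma>q^{1.499}]$.

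If $\mathcal K$ holds and $\Sigma\le q^{1.499}$, then some $k$ sample points have $\prod U\ge\exp(-q^{1.499})$. By Markov's inequality this has probability at most $(n+2)^kt(U)\exp(q^{1.499})$, which is negligible by \eqref{L}.

\step{Step 2: the measure of $Z$.} Let $I$ be the set of $i\le n$ such that $x_i$ forms no void pair with an earlier point, and let $\pi=\max\{|Z|,1/(2q)\}$. By convexity,
\[
\frac{1-(1-\pi)^n}\pi\le\sum_{i=0}^{n-1}\int(1-z(x))^i\,dx=\E|I|\le q-\P[|I|<q]+n\P[\mathcal K].
\]
Here $(1-\pi)^n$ is negligible, and $|Z|\le F(U)/\phi(T)\le1/(q\phi(T))$. It follows that $|Z|-1/q$ and $\P[|I|<q]$ are negligible.

Since $\phi(T)|Z|+\iint_{Z^c}h(U)\le F(U)\le1/q$, both $F(U)-1/q$ and $\iint_{Z^c}h(U)$ are negligible. Hence so are $\|U-\1_{Z^c}\|_1$ and $\lambda\le\iint_{Z^c}(1-U)+\psi(T)$. By \eqref{zx}, every $z(x)$ is at most $1/q$ plus a negligible amount.

\step{Step 3: the partition.} Fix an outcome of $x_1,\dots,x_n$ with $|I|=q$ for which the conditional probability of $\mathcal K$ is negligible. Let $y_1,\dots,y_q$ be the points indexed by $I$, and put $P_i'=\{y:(y_i,y)\in Z\}$.

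If $x_{n+1}\notin\bigcup P_i'$, then $\mathcal K$ holds. So the sets $P'_i$ cover all but a negligible set. As each has measure at most $1/q$ up to a negligible error, they differ negligibly from the parts $P_i$ of an equipartition.

If $x_{n+1},x_{n+2}$ lie in $P_i'$ and in no other $P_j'$, and do not form a void pair, then they and the $y_j$ with $j\ne i$ witness $\mathcal K$. So $Z$ contains all but a negligible part of $\bigcup P_i^2$. The two sets have the same measure up to a negligible error, and the claim follows.
\end{proof}

\section{The rows of a nonconstant minimizer}\label{sec:rows}

Let $U$ be nonconstant, so that the conclusions of Proposition~\ref{prop:turan} hold. Put $\beta=\mu\Theta$. We will see that $\beta\ge e^{\sqrt q}/5$. A quantity is \emph{tiny} if it is $O(\beta^{-N})$ for every fixed $N$.

\begin{proposition}\label{prop:rows}
We have $\beta\ge\beta_c-\tn$. There is a partition $S_0,S_1,\dots,S_q$ with $|S_0|$ tiny such that, for distinct $i,j\ge1$ and up to tiny errors, $|S_i|=1/q$ and
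\[
A=\beta\text{ on }S_i^2,\quad A=0\text{ on }S_i\times S_j,\quad A=s_c\text{ on }S_0\times S_i,\quad A=qs_c^2/\beta_c\text{ on }S_0^2 .
\]
Either $S_0=\emptyset$, or $|S_0|>0$ and $\beta=\beta_c+\tn$. Finally,
\begin{equation}\label{tform}
t(U)=(1+o(1))\,\Theta\Big(\frac k2e^{-\beta}+k|S_0|e^{-qs_c}\Big).
\end{equation}
\end{proposition}

We call $S_1,\dots,S_q$ the \emph{main blocks}. Let
\[
t_j(v)=\int\prod_{i\le j}v(y_i)\prod_{i<i'\le j}U(y_i,y_{i'}),
\]
so that $t(U;v)=t_q(v)$ and $C_U(x,y)=t_{q-1}(u_xu_y)$. A $j$-tuple has \emph{defect $d$} if it meets exactly $j-d$ main blocks. The next lemma holds for any graphon and any partition.

\begin{lemma}\label{lem:count}
Let $\xi=|S_0|+\sum_{i\ge1}\sup_{x\in S_i}\int_{S_i}u_x$, and suppose that $q^2\xi\le\frac12$. For $q-2\le j\le q+1$, the tuples of defect at least $d$ contribute at most $4q^2\Theta(q^2\xi)^d$ to $t_j(1)$.
\end{lemma}

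\begin{proof}
Consider defect exactly $d$, and let $s=j-d$. Choose the $s$ main blocks that are met. Choose one representative coordinate in each, in at most $j!$ ways. Every other coordinate lies in $S_0$ or in the block of a representative. Keeping only its edge to that representative, it integrates to at most $\xi$. By Maclaurin's inequality, the sum over all $s$-sets of main blocks of the product of their measures is at most $\binom qsq^{-s}\le q^{q-2s}$. So the contribution is at most $j!\,q^{q-2j}(q^2\xi)^d\le2q^2\Theta(q^2\xi)^d$. Now sum over the defect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
\step{Step 1: the partition.} Write $\bar v_i$ for the mean of $v$ on $P_i$. If $J\subset[q]$ has $j\in\{q-1,q\}$ elements and $\bar v_i\ge q^{-5}$ for all $i\in J$, then
\begin{equation}\label{lower}
t_j(v)\ge\tfrac23\,\Theta\prod_{i\in J}\bar v_i .
\end{equation}
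Indeed, $j!/q^j=\Theta$. Choose independent points in the sets $P_i$, $i\in J$, with densities proportional to $v$. These densities are at most $q^6$, so $\E\prod U\ge1-\E\sum(1-U)=1-o(1)$.

Let $S_i=\{x:\int_{P_i}u_x\le q^{-6}\}$ for $i\ge1$, and let $S_0$ be the rest. For $x\in S_i$, Jensen's inequality gives $\int_{P_i}h(u_x)\ge1/q-q^{-5}$. As $\bar\kappa-1/q$ is negligible, \eqref{row} gives $\int_{P_i^c}h(u_x)\le2q^{-5}$. Hence $\int_{P_i^c}(1-u_x)\le2q^{-5/2}$. This shows that the $S_i$ are disjoint, and with \eqref{lower} that
\begin{equation}\label{inside}
A\ge\beta/2\quad\text{on }S_i^2\qquad(i\ge1).
\end{equation}
By Markov's inequality, $|S_i\triangle P_i|$ and $|S_0|$ are negligible. So $\xi\le2q^{-5}$. If $S_0$ is null, we replace its points by copies of another point, which makes it empty.

\step{Step 2: $\xi$ is tiny.} Lemma~\ref{lem:count} gives $t_q(1)\le2\Theta$. So \eqref{insert} with the constant $v=e^{-1/\sqrt q}$ gives $0.9\le\frac12+2\beta e^{-\sqrt q}$, that is, $\beta\ge e^{\sqrt q}/5$.

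Suppose that $x\in S_0$, and let $e^{-s_i}$ be the mean of $u_x$ on $P_i$. Then $s_i<5\log q$, and $\sum_i\phi(s_i)\le q\bar\kappa\le1.01$. At most three of the $s_i$ exceed $1$, and the others satisfy $s_i^2\le4\phi(s_i)$. Hence $\sum s_i\le3\sqrt q$, and \eqref{lower} gives $t_q(u_x)\ge\frac12\Theta e^{-3\sqrt q}$. Since $\mu t_q(u_x)=\lambda(x)\le1$, we get $\beta\le2e^{3\sqrt q}$. Integrating over $S_0$ and using \eqref{L} gives $|S_0|\le e^{-q^{3/2}/3}$. So $|S_0|$ is tiny, and by \eqref{inside} so is $\xi$.

\step{Step 3: the main blocks.} Let $x$ and $y$ lie in different main blocks. Every $(q-1)$-tuple of defect zero meets one of these two blocks. By \eqref{inside} and Lemma~\ref{lem:count}, $A(x,y)=\beta C_U(x,y)/\Theta$ is tiny. Now \eqref{row} at a point of $S_i$ reads $\bar\kappa=|S_i|+\tn$. So $\bar\kappa$ and all $|S_i|$ with $i\ge1$ equal $1/q+\tn$.

From now on let $\bar v_i$ denote the mean on $S_i$. By Lemma~\ref{lem:count},
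\begin{equation}\label{approx}
\frac{t_q(v)}\Theta=\prod_i\bar v_i+\tn,\qquad\frac{t_{q-1}(v)}\Theta=\sum_i\prod_{j\ne i}\bar v_j+\tn .
\end{equation}
In particular $A=\beta+\tn$ on $S_i^2$. Taking $v=e^{-s_c}$ in \eqref{insert} gives
\[
q\phi(s_c)+\beta e^{-qs_c}\ge1-\tn.
\]
By \eqref{betac}, and since $e^{qs_c}\le25\beta^2$, this means $\beta\ge\beta_c-\tn$.

\step{Step 4: the exceptional block.} Let $x\in S_0$, and now let $e^{-s_i}$ be the mean of $u_x$ on $S_i$, so that $s_i\le6\log q$. By \eqref{EL} and \eqref{approx}, $A(x,\cdot)$ equals $\beta\exp(-\sum_{j\ne i}s_j)+\tn$ on $S_i$. Hence
\begin{equation}\label{si}
s_i=\beta\exp\Big(-\sum_{j\ne i}s_j\Big)+\tn .
\end{equation}
Consequently all $\psi(s_i)$ agree up to tiny errors, and $\psi(s_i)=\lambda(x)+\tn\le3q^{-1/2}$. By \eqref{row},
\begin{equation}\label{rowS0}
\sum_i\phi(s_i)+\psi(s_1)=1+\tn .
\end{equation}

Suppose that some $s_i$, say $s_1$, exceeds $\frac12$. Then $e^{-s_1}\le6q^{-1/2}$. Since $\phi(s_1)+\psi(s_1)=1-e^{-s_1}$, we get $\sum_{j\ge2}\phi(s_j)\le7q^{-1/2}$, and so $\sum_{j\ge2}s_j=O(q^{1/4})$. Now \eqref{si} gives $s_1\ge e^{\sqrt q/2}$, a contradiction.

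So all $s_i$ lie in $[0,\frac12]$, where $\psi'\ge0.3$ and $\kappa'\ge1/(2q)$. Therefore the $s_i$ agree up to tiny errors, and \eqref{rowS0} gives $s_i=s_c+\tn$. Then \eqref{si} gives $\beta=\beta_c+\tn$, and \eqref{approx} gives the value of $A$ on $S_0^2$.

\step{Step 5: the clique density.} Every $k$-tuple has defect at least one. A tuple of defect one meets all main blocks, and either repeats one of them or has one point in $S_0$. These two kinds give the two terms of \eqref{tform}. The other tuples contribute at most $4q^6\Theta\xi^2$ with $\xi\le2e^{-\beta}+|S_0|$, which is of smaller order.
\end{proof}

\section{Uniqueness and the second threshold}\label{sec:unique}

Let $U$ and $U'$ be nonconstant minimizers, possibly at different targets, with their main blocks numbered arbitrarily. Primes refer to $U'$. Put
\[
\eps=|S_0|,\qquad D=|\eps-\eps'|,\qquad E=|\beta-\beta'|.
\]
The letter $\Lambda$ denotes a positive quantity bounded by a fixed power of $\beta$. It may change from line to line, and it absorbs powers of $q$.

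\begin{lemma}\label{lem:compare}
Suppose that $E\le1$. For a suitable $Y=\tn\cdot E+\Lambda D$, we have $\bar\kappa'-\bar\kappa=O(Y)$ and $|S'_i|-|S_i|=O(Y)$. Moreover, for $(x,y)\in S_i\times S_j$ and $(x',y')\in S'_i\times S'_j$,
\[
A'(x',y')-A(x,y)=
\begin{cases}
O(Y)&\text{if }i,j\ge1\text{ and }i\ne j,\\
\beta'-\beta+O(Y)&\text{if }i=j\ge1,\\
O(\Lambda(D+E))&\text{if }i=0\text{ or }j=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Give $\Omega_i=S_i\times S_i'$ the normalized product measure. Regard $A$ and $A'$ as kernels on the union of the $\Omega_i$, reading first and second coordinates respectively. The two graphons give $\Omega_i$ the weights $|S_i|$ and $|S_i'|$. If only one of $S_0,S_0'$ is nonempty, let $\Omega_0$ be that set, with weight zero in the other graphon. In this case let the two kernels agree on pairs meeting $\Omega_0$.

Let $X$ be the supremum of all absolute differences of weights and of kernel values. Put $W=\tn\cdot(X+E)+\Lambda D$, with the convention that $W$ absorbs factors $\Lambda$. Interpolate linearly in the weights and in $A$. The estimates of Proposition~\ref{prop:rows} for weights and values hold along the path, and so does Lemma~\ref{lem:count}.

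The quantity $C_U(x,y)/\Theta$ is a sum over placements of $q-1$ points in blocks, and we differentiate it along the path. Differentiating the main weights and the factors $e^{-A}$ multiplies a term by $O(q^2X)$. Differentiating the weight of $\Omega_0$ contributes at most $\Lambda D$ in total, by Lemma~\ref{lem:count} with $j=q-2$. The placements of positive defect have tiny total mass, as do those that use a main block containing $x$ or $y$. So, up to an error $O(W)$, only placements in distinct main blocks not containing $x$ or $y$ matter. We now use $A=\beta C_U/\Theta$.

\step{Different main blocks.} There is no such placement, and $C_U/\Theta$ is tiny. So $A'-A=O(W)$.

\step{Weights.} Subtract the identities \eqref{row} at a point of $\Omega_i$, $i\ge1$. On $\Omega_i^2$, both $1-\kappa(A)$ and the derivative of $\kappa$ at $A$ are tiny. Between main blocks, $\kappa(A)$ is tiny and changes by $O(W)$. The block $\Omega_0$ has tiny weight. Hence $\bar\kappa'-\bar\kappa=|S_i'|-|S_i|+O(W)$. Summing over $i$ shows that both differences are $O(W)$.

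\step{The same main block.} The relevant placement involves only main weights and pairs in different main blocks. Since $C_U/\Theta=1+\tn$, we get $A'-A=\beta'-\beta+O(W)$.

\step{The exceptional block.} We may assume that $S_0$ and $S_0'$ are both nonempty. Fix $x\in\Omega_0$, and let $\zeta_j$ be the mean of $(A'-A)(x,\cdot)$ on $\Omega_j$. For $y\in\Omega_i$ with $i\ge1$, the relevant placement uses the main blocks $j\ne i$. Since $\beta e^{-(q-1)s_c}=s_c+\tn$,
\[
(A'-A)(x,y)=-s_c\sum_{j\ne i}\zeta_j+O(W+E).
\]
Averaging over $y$ gives $(1-s_c)\zeta_i+s_c\sum_{j\ge1}\zeta_j=O(W+E)$. Summing over $i$ bounds $\sum_j\zeta_j$, and then each $\zeta_i$. So $A'-A=O(\Lambda(W+E))$ on $\Omega_0\times\Omega_i$. Differentiating $C_U$ then gives the same bound on $\Omega_0^2$.

Altogether $X\le\tn\cdot X+\Lambda(D+E)$. Hence $X\le\Lambda(D+E)$, and $W$ is of the form $\tn\cdot E+\Lambda D$.
\end{proof}

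Take $U'=U$ with the main blocks renumbered in any way. Then $D=E=0$, and the lemma yields the following.

\begin{corollary}\label{cor:block}
Every nonconstant minimizer is an extended block graphon $B_{a,b}^{v,w,\eps}$ with blocks $S_0,\dots,S_q$.
\end{corollary}

\begin{lemma}\label{lem:mono}
Suppose that $\eps'\ge\eps$ and $t(U')\le t(U)$, and that either $\eps'>0$ or $t(U')=t(U)$. Then $U'$ is a relabeling of $U$.
\end{lemma}

\begin{proof}
We first check that $E\le1$. If $\eps>0$, then $\beta$ and $\beta'$ are both $\beta_c+o(1)$. If $\eps=0$, then \eqref{tform} gives $\beta\le\beta'+o(1)$. The reverse inequality follows from $\beta'=\beta_c+o(1)\le\beta+o(1)$ when $\eps'>0$, and from \eqref{tform} when $\eps'=0$. So Lemma~\ref{lem:compare} applies, and we keep the conventions of its proof.

Suppose that $\eps'>0$. Apply \eqref{insert} for $U$ to the step function with the values of an exceptional row of $U'$. For $U'$ this function gives equality. Subtracting, and differentiating $t_q$ as in Lemma~\ref{lem:compare}, we obtain
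\[
(\beta-\beta')(e^{-qs_c}+\tn)+O(\Lambda Y)\ge0.
\]
Hence
\begin{equation}\label{betamono}
\beta-\beta'\ge-\Lambda D\quad\text{if }\eps'>0,\qquad E\le\Lambda D\quad\text{if }\eps>0,
\end{equation}
where the second bound follows by also exchanging $U$ and $U'$.

The tuples of defect one contribute to $t(U)/\Theta$ exactly
\[
\frac k2(1-\eps)^kab^{m-1}+k\eps(1-\eps)^qv^qb^{\binom q2}.
\]
We compare $U'$ with $U$ term by term.
\begin{itemize}
\item The logarithm of the first term changes by $\beta-\beta'+O(\Lambda Y)$.
\item The second term changes by $(1+o(1))ke^{-qs_c}D+O(\eps\Lambda(D+E))$. The error is $\tn\cdot D$ by \eqref{betamono}.
\item By Lemma~\ref{lem:count}, the tuples of larger defect change by at most $\Lambda\xi^2(D+E)+\Lambda\xi D$, where $\xi\le\Lambda e^{-\beta}+\eps'$. Now $\eps'E\le\Lambda D$, by \eqref{betamono} if $\eps>0$ and because $\eps'=D$ otherwise. So this change is $\tn\cdot(e^{-\beta}E+D)$.
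\end{itemize}
It follows that
\[
\frac{t(U')-t(U)}\Theta=c_1e^{-\beta}(\beta-\beta')+c_2D\qquad\text{with }1\le c_1\le\Lambda\text{ and }c_2\ge1/\Lambda .
\]

If $\eps'>0$, then \eqref{betamono} and $t(U')\le t(U)$ force $D=0$, and then $E=0$. If $\eps'=0$, then $D=0$, and $t(U')=t(U)$ forces $E=0$. In both cases Lemma~\ref{lem:compare} shows that $U$ and $U'$ have the same parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
By Propositions~\ref{prop:const} and~\ref{prop:turan}, a nonconstant minimizer at a target with $h(r)\ge0.9/q$ has cost $(1+o(1))/q$. So none exists when $h(r)=0.9/q$. By Theorem~\ref{thm:chin}(b), $h(r_*)>0.9/q$, and then $h(r_*)\sim1/q$. Thus the preceding results apply at every $r\le r_*$.

By Corollary~\ref{cor:block} and Lemma~\ref{lem:mono}, the nonconstant minimizer $U_r$ is unique and is an extended block graphon. Let $\eps_r$ be the measure of its exceptional block. If $\eps_r>0$, then $U_r$ takes more than two values, so it is not a balanced SBM.

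Lemma~\ref{lem:mono} also shows that $\eps_{r'}>0$ implies $\eps_r>0$ for $r'\le r\le r_*$. By Proposition~\ref{prop:rows}, the ratio of $r^m$ to $\frac k2\Theta e^{-\beta_c}$ is at most $1+o(1)$ if $\eps_r=0$, and at least $1-o(1)$ if $\eps_r>0$. Since $r_*^m=e^{-O(k^{3/2})}$, the number $r_{**}=\inf\{r:\eps_r>0\}$ lies in $(0,r_*)$ and has the stated asymptotics.

As $r\uparrow r_{**}$, the parameters of $U_r=B_{a,b}$ have a limit point. It gives a minimizer at $r_{**}$ because $V$ is continuous. Hence $\eps_{r_{**}}=0$. The asymptotics of $a,b,v,w$ are contained in Proposition~\ref{prop:rows}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pen}]
Let $U$ minimize $F+\gamma t$. Scaling down improves the constant $1$, so $t(U)<1$. If $t(U)=0$, then $F(U)\ge1/q$ by Tur\'an's theorem, while $B_{a,1}$ has value $1/q-\frac aq\log\frac1a+O(a)<1/q$ for small $a$. So $U$ is a minimizer at the target $r=t(U)^{1/m}\in(0,1)$. Differentiating along the multiples of $U$ gives $\mu=m\gamma$.

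Suppose that $U$ has a nonempty exceptional block. Then $\gamma\le\beta/\Theta\le e^{2k}$. The constant $e^{-1/\sqrt q}$ has value at most $\frac1{2q}+e^{2k-m/\sqrt q}<F(U)$, a contradiction. So either $U$ is constant and $r\ge r_*$, or $U=B_{a,b}$ with $a<b$ and $r\le r_{**}$.

Minimizers at $\gamma<\gamma'$ satisfy $t(U)\ge t(U')$. The first alternative holds for $\gamma<0.9/q$, since $F(U)\le\gamma$. The second holds for large $\gamma$, since $\gamma t(U)\le1/q$. This gives $\gamma_c$.
\end{proof}

\section{An explicit range of cliques}\label{sec:explicit}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Let $r=e^{-L}$, so that $\phi(L)=1/q$, and put $x=qL$. Since $q\ge24$ and $\phi(0.32)<\frac1{24}<\phi(0.33)$, we have $L\le0.33$ and $x=L/\phi(L)\ge7.68$. So $mL=kx/2\ge3.84k\ge96$. Also $q\le x^2/2$, because $\phi(L)\le L^2/2$. Define $M$ by $r^m=\frac k2\Theta e^{-M}$. Then $0.73mL\le mL-q\le M\le mL-1$.

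\step{Step 1: block models.} Let $B_{a,b}$ be feasible with cost less than $1/q$. Write $a=e^{-s}$, $b=e^{-s'}$ and $g=(1+s)e^{-s}$. Then $1-qF(B_{a,b})=g-(q-1)\phi(s')>0$, and in particular $s'\le1$.

The tangent to $\phi$ at $L$ lies below $\phi$ on $[0,2.5]$, since $\frac1{24}+2.5\psi(0.33)<\phi(2.5)$. Feasibility and Jensen's inequality give $\iint(-\log B_{a,b})\ge L$. So $s\le2.5$ would give cost at least $1/q$. Hence $s>2.5$ and $g<0.288$.

Now $\phi(s')\le1.05g\,\phi(L)$. Since $\phi(u)/u^2$ is decreasing, $s'\le L\sqrt{1.05g}$. Counting the tuples of defect one gives $t(B_{a,b})\ge\frac k2\Theta e^{-s-ms'}$. Therefore
\[
s\ge M-mL\sqrt{1.05(1+s)e^{-s}} .
\]
Starting from $s>2.5$, three applications of this inequality give $s\ge0.18mL\ge17$, then $s\ge0.72mL$, and then $s\ge M-10^{-6}$. Thus
\begin{equation}\label{sbm}
1-q\Vs(r)\le1.01\,mL\,e^{-M}\le1.01\,\frac{x(x^2+2)}4\,e^{-M}.
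\end{equation}

\step{Step 2: an extended block graphon.} Now let $s=L-1/q$, $\eps=\frac12e^{qs-M}$ and $U=B_{0,1}^{e^{-s},0,\eps}$. Then $t(U)\le k\eps\Theta e^{-qs}=r^m$, and
\[
1-qF(U)\ge2\eps(1-q\phi(s)-q\eps).
\]
Here $1-q\phi(s)=q\int_s^L\psi\ge\psi(s)\ge1/q$. Also $\eps\le e^{-0.65mL}$, so $q\eps\le0.01/q$. Hence
\begin{equation}\label{ext}
1-qF(U)\ge0.99\,\frac{x-1}q\,e^{x-1-s}e^{-M}\ge0.99\,\frac{2(x-1)}{x^2}\,e^{x-1.33}e^{-M}.
\end{equation}

At $x=7.68$, the coefficient of $e^{-M}$ exceeds $128$ in \eqref{ext} and is below $119$ in \eqref{sbm}. The ratio of the two coefficients has logarithmic derivative at least $1-5/x>0$. So $F(U)<\Vs(r)$.
\end{proof}

\section{Minimizers for long odd cycles}\label{sec:cycles}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $H=C_\ell$ with $\ell$ large, and let $U$ be a nonconstant minimizer at $r$. Here $q=2$. The letter $c$ denotes positive absolute constants. We identify $U$ with its integral operator and write $U^j$ for operator powers. Then $C_U=U^{\ell-1}$, and $t(U)$ is the sum of the $\ell$th powers of the eigenvalues.

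Let $\rho=\iint U$, and let $\alpha\ge\rho$ be the largest eigenvalue. Since $U\ge0$, it is also the operator norm. From $h(\rho)\le F(U)\le\frac12$ we get $\rho>0.18$. As $F(U)+\rho+\lambda=1$, identity \eqref{row} reads
\begin{equation}\label{rowC}
\int u_x(2-\log u_x)=1-F(U)+\rho\ge0.68 .
\end{equation}

\step{Step 1: $r\le0.99\rho$.} Let $\sigma=\|U-\rho\|_2>0$. Since $h''\ge1$, we have $\sigma^2/2\le h(r)-h(\rho)$. So $y=1-r/\rho>0$. If $y\le0.01$, then $\log(1/r)\le1.73$, and hence $(\sigma/\rho)^2\le20y$. The squares of the eigenvalues other than $\alpha$ sum to at most $\sigma^2$, so $r^\ell\ge\rho^\ell-\sigma^\ell$. This gives $y\le1-(1-y)^\ell\le(20y)^{\ell/2}<y$, a contradiction.

\step{Step 2: two large eigenvalues.} The second order Taylor remainder of $h$ at $0.1$, divided by $(u-0.1)^2$, decreases in $u$. Evaluating it at $u=1$ gives
\[
h(u)\ge0.917-2.649u+1.731u^2\qquad(0\le u\le1).
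\]
Since $F(U)\le\frac12$, we get $1.731\|U\|_2^2\le2.649\rho-0.417\le4.21\rho^2$. So the squares of the eigenvalues sum to at most $2.44\rho^2$.

Apart from $\alpha$, at most one eigenvalue therefore exceeds $0.85\alpha$ in absolute value. Since $t(U)\le(0.99\alpha)^\ell$, there is an eigenvalue $-\nu$ with $0\le\alpha-\nu\le e^{-c\ell}$. It follows that $\alpha\le1.11\rho$, and that all remaining eigenvalues are at most $0.67\rho$ in absolute value.

Let $f\ge0$ and $g$ be unit eigenfunctions for $\alpha$ and $-\nu$, defined everywhere by the eigenvalue equation. Then $|f|,|g|\le1/\nu\le6$.

\step{Step 3: $f\ge c$ everywhere.} With $\bar f=\int f$, we have $\rho=\langle1,U1\rangle\le\alpha\bar f^2+0.67\rho(1-\bar f^2)$. So $\bar f^2\ge\frac34$. The set $N=\{f\le0.01\}$ satisfies $\bar f\le\sqrt{1-|N|}+0.01$, whence $|N|\le0.27$. Since $u(2-\log u)\le2\sqrt u$ on $[0,1]$, \eqref{rowC} gives $\int_{N^c}u_x\ge0.07^2$. Hence $f(x)=\alpha^{-1}\int u_xf\ge c$.

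\step{Step 4: the two blocks.} Put $\bar A=\mu\alpha^{\ell-1}$. By \eqref{EL},
\[
A(x,y)=\mu\langle u_x,U^{\ell-3}u_y\rangle=\bar A\big(f(x)f(y)+(\nu/\alpha)^{\ell-1}g(x)g(y)+O(0.67^\ell)\big).
\]
Let $S_1=\{g\ge0\}$ and $S_2=\{g<0\}$. Both have positive measure, since $g\perp f$. Then $A=O(\bar A)$ everywhere, and $A\ge c\bar A$ on $S_1^2\cup S_2^2$. Moreover,
\[
e^{-c\ell}\ge\alpha-\nu\ge\langle|g|,U|g|\rangle+\langle g,Ug\rangle=2\iint_{S_1^2\cup S_2^2}U(x,y)g(x)g(y)\ge e^{-O(\bar A)}\|g\|_1^2 .
\]
As $\|g\|_1\ge\frac16$, we conclude that $\bar A\ge c\ell$.

\step{Step 5: rows in one block coincide.} Write $U=U_0+U_1$, where $U_1$ is the restriction to $S_1^2\cup S_2^2$. Then $\|U_0\|\le\alpha$ and $\|U_1\|\le e^{-c\bar A}$. Hence $\|U^{\ell-2}-U_0^{\ell-2}\|\le\ell\alpha^{\ell-3}e^{-c\bar A}$. Since $\ell-2$ is odd, $U_0^{\ell-2}$ vanishes on $S_1^2\cup S_2^2$.

Let $x,x'\in S_1$ and $d=u_x-u_{x'}$, with restrictions $d_1,d_2$ to $S_1,S_2$. Both rows satisfy $\log u=-\mu U^{\ell-2}u$, and both are at most $e^{-c\bar A}$ on $S_1$. Therefore
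\begin{align*}
e^{c\bar A}\|d_1\|_2^2+\|d_2\|_2^2&\le\int d\,(\log u_x-\log u_{x'})=-\mu\langle d,U^{\ell-2}d\rangle\\
&\le O(\bar A)\|d_1\|_2\|d_2\|_2+O(\ell\bar Ae^{-c\bar A})\|d\|_2^2 .
\end{align*}
Since $\bar A\ge c\ell$, this forces $d=0$. The same holds in $S_2$. So $A$ takes constant values $A_1,A_2,A_{12}$ on $S_1^2$, $S_2^2$ and $S_1\times S_2$. Also $e^{-A_{12}}\ge\rho>0.18$.

\step{Step 6: the blocks are balanced.} Let $p_i=|S_i|$, and assume that $p_1\ge p_2$. On the functions that are constant on each block, $U$ has the eigenvalues $\alpha$ and $-\nu$. So on this space $\mu U^{\ell-1}=\gamma_0I+\gamma_1U$, where
\[
\gamma_0=\mu\frac{\nu\alpha^{\ell-1}+\alpha\nu^{\ell-1}}{\alpha+\nu}>0,\qquad\gamma_1=\mu\frac{\alpha^{\ell-1}-\nu^{\ell-1}}{\alpha+\nu}\ge0 .
\]
Thus $A_i-\gamma_1e^{-A_i}=\gamma_0/p_i$. Hence $0\le A_2-A_1\le\gamma_0(1/p_2-1/p_1)\le2A_2(p_1-p_2)$. Subtracting the identities \eqref{row} for the two blocks gives
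\[
(p_1-p_2)\big(\kappa(A_2)-\kappa(A_{12})\big)=p_1\big(\kappa(A_2)-\kappa(A_1)\big)=O(\bar A^2e^{-c\bar A})(p_1-p_2).
\]
Since $\kappa(A_2)-\kappa(A_{12})\ge c$, we get $p_1=p_2$, and then $A_1=A_2$. So $U=B_{a,b}$ with $a\le e^{-c\ell}<b$.

\step{Step 7: uniqueness.} Let $s=(b-a)/(b+a)$. Then $r^\ell=\rho^\ell(1-s^\ell)$, so $1-s^\ell\le0.99^\ell$ by Step~1. By \eqref{EL}, $-\log a=\bar A(1+s^{\ell-1})$ and $-\log b=\bar A(1-s^{\ell-1})$. So $\bar A=s^{1-\ell}\operatorname{artanh}s$, and $s$ determines $a$ and $b$. Since $\rho=b/(1+s)$,
\[
\log r=\frac1\ell\log(1-s^\ell)-(s^{1-\ell}-1)\operatorname{artanh}s-\log(1+s).
\]
The derivative of the right side is at most $-s^{\ell-1}/(1-s^\ell)+\ell s^{-\ell}\operatorname{artanh}s$. This is negative when $1-s^\ell\le0.99^\ell$, because $\operatorname{artanh}s\le\log(2\ell/(1-s^\ell))$. So $r$ determines $s$.

Theorem~\ref{thm:chin}(b) now gives the formula for $r_*$. Finally, $\frac12h(a)\le F(U)\le\frac12$, and $F(U)=h(r_*)$ when $r=r_*$. Hence $h(r_*)\to\frac12$.
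\end{proof}

\section{Open problems}

\noindent\textbf{Small cliques.} Does the description in Theorem~\ref{thm:clique} hold for every $k\ge4$, with a middle phase that may be empty? A rough comparison of $\beta_c$ with the value of $\log(1/a)$ at the threshold suggests that the middle phase first appears at $k=12$. This is a heuristic, which we have not proved.

\medskip\noindent\textbf{Short odd cycles.} The conclusion of Theorem~\ref{thm:cycle} on the form of the minimizers holds for $\ell=3$ by \cite{HL}, and we expect it for all odd $\ell$.

\medskip\noindent\textbf{Other graphs.} Can the number of phases be arbitrarily large as $H$ varies? Is every minimizer a step function?

\end{document}
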